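\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\begin{document}

\title{A pigeonhole proof of Fre{\u\i}man's theorem in vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders showed that a finite set $A$ with $|A+A| \leq K|A|$ in a
vector space over $\mathbb{F}_2$ lies in a coset of size at most
$2^{O(K^{3/2}\log K)}|A|$. We prove this, with the bound
$K^{8K}|A|$, by two counts of a few lines each. The first shows that
the chain $2A \subset 4A \subset 6A \subset \cdots$ stops within
$2K$ steps, and the second that it grows by a factor of at most
$K^4$ at each step.
\end{abstract}

\maketitle

\section{Introduction}

For subsets $A$ and $B$ of an abelian group write
$A+B:=\{a+b:a \in A, b \in B\}$, and write $nA$ for the set of sums
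of $n$ elements of $A$, repetitions allowed. Fre{\u\i}man's theorem
\cite{Fre} gives the structure of finite sets of integers for which
$2A$ is not much larger than $A$. Our subject is its counterpart
over $\mathbb{F}_2$, which is due to Ruzsa \cite{Ruz}.

\begin{theorem}\label{qualitative}
There is a function $f$ such that, in any vector space over
$\mathbb{F}_2$, every finite non-empty set $A$ with
$|A+A| \leq K|A|$ lies in a coset of size at most $f(K)|A|$.
\end{theorem}

Ruzsa obtained $f(K) \leq K^22^{K^4}$ from Pl\"unnecke's inequality
and a covering argument, and Green and Ruzsa \cite{GR} refined the
covering to get $K^22^{2K^2-2}$. Sanders \cite{San} then reached
$2^{O(K^{3/2}\log K)}$ by passing to a dense model, running two
Fourier-analytic density increments and applying Chang's covering
lemma. This is the result that we reprove.

Stronger bounds are now known. Using compressions, Green and Tao
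\cite{GT} showed that $f(K) \leq 2^{2K+O(\sqrt{K}\log K)}$, and
Even-Zohar \cite{EZ} found the optimal $f$. The simplest earlier
proof that we know is in the appendix of a recent paper of Jing,
Kong and Roy \cite{JKR}, and gives $2^{2K-2}$ by induction on the
dimension. They take the quotient by an element of $A+A$ with the
fewest representations, estimate the effect on both $|A|$ and
$|A+A|$, and combine the estimates with an inequality for the
logarithm to show that $\log_2|A|+2|A+A|/|A|$ falls by at least $1$.

Our argument never changes the set or the ambient space, and needs
no extremal choice or potential function. It rests on one
observation, proved by the pigeonhole principle: in a long sum of
elements of $A$, some four terms can be replaced by two. For a
reader who knows Pl\"unnecke's inequality this observation is the
whole proof. We also prove the weak form of that inequality which we
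need, so that nothing beyond Cauchy--Schwarz is assumed.

\begin{theorem}\label{maintheorem}
Let $A$ be a finite non-empty subset of a vector space over
$\mathbb{F}_2$, with $|A+A| \leq K|A|$. Then some coset of size at
most $K^{8K}|A|$ contains $A$.
\end{theorem}

Necessarily $K \geq 1$, so $K^{8K} \leq 2^{8K^{3/2}\log_2K}$ and
Sanders' theorem follows for every $K$.

Our exponent is larger than those of \cite{GT,EZ,JKR} by a factor of
order $\log K$. A standard example shows that theirs have the right
order. If $e_1,\dots,e_d$ are linearly independent and
$A=\{0,e_1,\dots,e_d\}$, then
\begin{equation}\label{example}
|A|=d+1 \quad \textrm{and} \quad
\frac{|A+A|}{|A|}=\frac{d}{2}+\frac{1}{d+1},
\end{equation}
while the smallest coset containing $A$ has size $2^d$. To get
polynomial bounds one must cover $A$ by several cosets, as in
Marton's conjecture, which was proved by Gowers, Green, Manners and
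Tao \cite{GGMT}.

\section{Proof of Theorem \ref{maintheorem}}

Fix $A$ and $K$ as in the theorem. Since $a+a=0$ we have
$0 \in 2A$, and so the even sumsets form a chain
\begin{equation*}
2A \subset 4A \subset 6A \subset \cdots.
\end{equation*}
We establish two facts about it.
\begin{itemize}
\item \emph{(Stabilisation)} The chain stops within $2K$ steps.
\item \emph{(Growth)} Each step multiplies the size by at most
$K^4$.
\end{itemize}
The set at which it stops is the subspace we want.

\subsection{Stabilisation}
The last step of the next proof finds a point outside two
exceptional sets, each smaller than half of $A$. This device is
taken from the covering lemma of Green and Ruzsa
\cite[Lemma 2.1]{GR}. Here it is applied to the two halves of a
single sum, and no covering set is built.

\begin{lemma}\label{stop}
If $m>2K$ is an integer then $2mA \subset (2m-2)A$.
\end{lemma}

\begin{proof}
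Call $b \in A$ \emph{bad} for a list $a_1,\dots,a_m \in A$ if
$b+a_i+a_j \notin A$ whenever $i \neq j$. The sums $b+a_i$, with $b$
bad and $1 \leq i \leq m$, are distinct: if $b+a_i=b'+a_j$ then
$b+a_i+a_j=b' \in A$, so $i=j$ and $b=b'$. They all lie in $2A$, so
at most $K|A|/m<|A|/2$ elements are bad.

Given $x=a_1+\dots+a_m+a_1'+\dots+a_m' \in 2mA$, there is therefore
some $b \in A$ which is bad for neither $(a_i)$ nor $(a_i')$. Thus
for some $i \neq j$ and $k \neq l$ we have
\begin{equation*}
a_i+a_j+a_k'+a_l'=(b+a_i+a_j)+(b+a_k'+a_l') \in 2A.
\end{equation*}
Replacing these four terms of $x$ by two gives $x \in (2m-2)A$.
\end{proof}

\subsection{Growth}
The second lemma is a weak Pl\"unnecke-type inequality, for which we
claim no novelty. The injection is modelled on the usual proof of
Ruzsa's triangle inequality; see \cite[Chapter 2]{TV}.

\begin{lemma}\label{grow}
If $n \geq 2$ is an integer then $|(n+2)A| \leq K^4|nA|$.
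\end{lemma}

\begin{proof}
Let $Q$ be the set of $(b_0,b_1,b_2,b_3) \in A^4$ with
$b_0+b_1=b_2+b_3$. By Cauchy--Schwarz,
$|Q| \geq |A|^4/|2A| \geq |A|^3/K$. For each $x \in (n+2)A$ fix a
representation $x=y+a_1+a_2+a_3$ with $y \in (n-1)A$ and
$a_1,a_2,a_3 \in A$. The map
\begin{equation*}
(x,(b_0,b_1,b_2,b_3)) \mapsto (y+b_0,\,a_1+b_1,\,a_2+b_2,\,a_3+b_3)
\end{equation*}
from $(n+2)A \times Q$ to $nA \times (2A)^3$ is injective: the four
coordinates add up to $x$, which determines $y$ and the $a_i$, and
hence the $b_i$. So $|(n+2)A|\,|A|^3/K \leq |nA|\,K^3|A|^3$.
\end{proof}

\subsection{Completing the proof}
Put $n:=\lfloor 2K\rfloor$ and $H:=2nA$. Lemma \ref{stop} with
$m=n+1$ gives $H+2A \subset H$. Hence $H+H \subset H$, and $H$ is a
subspace. For any $a \in A$ we have $A \subset a+2A \subset a+H$,
and by Lemma \ref{grow}
\begin{equation*}
|H| \leq K^{4(n-1)}|2A| \leq K^{8K}|A|.
\end{equation*}
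This proves Theorem \ref{maintheorem}. \qed

\section{Concluding remarks}

Pl\"unnecke's inequality states that if a finite non-empty subset
$A$ of an abelian group has $|A+A| \leq K|A|$, then
$|nA| \leq K^n|A|$ for all $n \geq 1$; Petridis \cite{Pet} gives a
short proof. Quoting it in place of Lemma \ref{grow} leaves only
Lemma \ref{stop} to be proved, and improves the bound to
$K^{4K}|A|$.

Lemma \ref{stop} is sharp up to a factor of about $2$. For the set
in (\ref{example}), $2nA$ consists of the sums of at most $2n$ of
the $e_i$, so the chain keeps growing until $n \geq d/2$, which is
roughly $K$. The extra $\log K$ in our exponent therefore comes from
charging a fixed power of $K$ for every step.

Finally, Lemma \ref{stop} is where characteristic $2$ is essential.
In a general abelian group the coincidence $b+a_i=b'+a_j$ gives
information about $a_i-a_j$ rather than $a_i+a_j$, and in
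$\mathbb{Z}$ the sumsets of $\{0,1\}$ never stop growing.

\end{document}
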